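# Integrable nonlinear kicks in time-dependent many-body systems: Case of the singular oscillator and the Calogero–Moser model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ singular oscillators with Calogero–Moser interactions, kicked periodically by an arbitrary external potential. For every $N$ we find all kicks that admit an invariant polynomial in the momenta, with no bound on its degree. Besides the quadratic kick there are exactly two families. For both we construct $N$ explicit invariants in involution, and so obtain explicit nonlinear integrable maps in every even dimension. For one particle, the first family is the radial McMillan map and the second has a quartic invariant. We also treat quantum mechanically all the nonlinear kicks in the list that are regular at the origin. The Floquet operator commutes with $N$ independent commuting differential operators, its spectrum is pure point, and the energy remains bounded at every kick strength.

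## I. Introduction

A Hamiltonian that depends on time does not conserve energy, and usually no other invariant takes its place. The best known exceptions are the harmonic oscillator of variable frequency, with its Lewis–Riesenfeld invariant [1], and the singular oscillator [2]. Both are solvable because the Hamiltonian stays within the $SU(1,1)$ algebra. The same mechanism governs scale-invariant gases in driven harmonic traps [3].

Bandyopadhyay, Lakshminarayan and Sheorey [4] applied this algebra to a singular oscillator with quadratic kicks. They obtained an integrable map of the half plane and showed that the quantum evolution follows the classical one. They suggested a use for the map in the Calogero–Moser problem, and they ended by asking about more degrees of freedom and about nonlinearities that cannot be traced to a harmonic oscillator.

For one particle some answers are known. Without the inverse square term there are the maps of McMillan [5] and Suris [6]. McLachlan [7] found a rotationally invariant McMillan map, whose radial part is a nonlinearly kicked singular oscillator. It has recently been solved in detail by Zolkin, Cathey and Nagaitsev [8]. Suris [9] gave multicomponent versions, related to symmetric spaces or containing one-body inverse square potentials. A quantum invariant of the planar McMillan map is also known [10].

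For interacting particles, the $N$-body McMillan maps of Ref. [11] couple the particles through collective variables. The discrete Calogero–Moser model of Nijhoff and Pang, whose symmetry algebra has now been determined [12], is an implicit map with no anharmonic external field. Closest to our construction is the reduction of matrix Painlevé equations, and of their Bäcklund transformations, to systems of Calogero type [13,14]. We use the same kind of reduction. To our knowledge, none of these works decides which kicks keep the Calogero–Moser system integrable, or treats its Floquet operator for a nonlinear kick.

We consider

$$
{\cal H}(t)=H_0+\sum_{j=1}^N V(q_j)\sum_n\delta(t-n), \tag{1}
$$

$$
H_0=\frac12\sum_j\Big(p_j^2+\frac{k}{q_j^2}\Big)+g^2\sum_{j<l}\Big[\frac1{(q_j-q_l)^2}+\frac1{(q_j+q_l)^2}\Big] \tag{2}
$$

on $q_1>\dots>q_N>0$. Here $k,g>0$ and $V$ is a smooth real function on $(0,\infty)$. Let $\Phi$ be the map from just after one kick to just after the next, and put $f(q)=2q-V'(q)$.

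**Classical result.** *Fix $N\ge1$, $k$ and $g$. The map $\Phi$ has a nonconstant invariant that is polynomial in the momenta, with coefficients continuous in the positions, if and only if*

$$
f(q)=bq,\qquad\text{or}\qquad f(q)=\frac{aq}{q^2+c}\quad(c\ge0),\qquad\text{or}\qquad f(q)=\pm q+\frac aq, \tag{3}
$$

*with real constants. In each of these cases $\Phi$ has $N$ functionally independent real invariants in involution, all polynomial in the momenta.*

The map of Ref. [4] is the first case, with $N=1$ and $b=2-\Omega^2$.

**Quantum result.** *Let $V(q)=q^2-\frac a2\log(q^2+c)$, with $a$ real and $c>0$. The Floquet operator commutes with $N$ algebraically independent, mutually commuting, symmetric differential operators of orders $2,4,\dots,2N$. Together they have an orthonormal basis of joint eigenfunctions. For initial states in the Schwartz space, every moment of the energy is bounded uniformly in time.*

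In the second section we construct the classical invariants and then show that the list (3) is complete. In the third section we specify the Hilbert space and prove the quantum result.

## II. The classical kicked Calogero–Moser system

We first write the map in matrix form, using the reduction method of Refs. [15,16]. Take the canonical variables $x_j=q_j$, $y_j=q_j+p_j$. Put $x_{-j}=-x_j$, $y_{-j}=-y_j$ and $\ell=\sqrt k$. With indices running over $\pm1,\dots,\pm N$, define Hermitian matrices

$$
X={\rm diag}(x_j),\qquad Y_{jj}=y_j,\qquad Y_{j,-j}=\frac{i\ell}{x_j},\qquad Y_{jl}=\frac{ig}{x_j-x_l}\quad(l\neq\pm j). \tag{4}
$$

Let $R$ be the permutation matrix of $j\to-j$, and let $v=(1,\dots,1)^T$. Then $X$ and $Y$ anticommute with $R$, and

$$
[X,Y]=\mu\equiv ig\,(vv^T-1-R)+2i\ell R. \tag{5}
$$

Conversely, suppose two Hermitian matrices anticommute with $R$ and satisfy Eq. (5). The compression of $\mu$ to any eigenspace of $X$ must vanish. For an eigenvalue $\lambda\ne0$ this says that $v_\lambda v_\lambda^\dagger=1$ on the eigenspace, where $v_\lambda$ is the projection of $v$. The eigenspace is therefore spanned by the unit vector $v_\lambda$. On the kernel of $X$ the matrix $R$ has trace zero, so a nonzero kernel would contain a vector on which $R=-1$. On that vector $\mu=-2i\ell$, which is impossible. In the basis $v_\lambda$ the pair thus has the form (4), with $R$ and $v$ unchanged.

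Our phase space is consequently the Hamiltonian reduction of the space of Hermitian pairs anticommuting with $R$. The symplectic form is $\frac12{\rm tr}\,dY\wedge dX$, and the group consists of the unitary matrices commuting with $R$. Brackets and flows of conjugation-invariant functions can be computed on the matrices.

Since $H_0=\frac14{\rm tr}(Y-X)^2$, the matrix $X$ moves between kicks with constant velocity $Y-X$, and reaches $Y$ after unit time. The kick then subtracts $V'(Y)$ from the velocity, where $V'$ and $f$ are extended as odd functions. Hence

$$
\Phi(X,Y)=(Y,\ f(Y)-X). \tag{6}
$$

This is a product $\Phi=\tau\circ\sigma$ of two involutions, each of which reverses the Poisson bracket:

$$
\sigma(X,Y)=(Y^T,X^T),\qquad \tau(x_j,y_j)=(x_j,\ f(x_j)-y_j). \tag{7}
$$

In coordinates $\sigma(x,y)=(x',y')$, where $\pm x_j'$ are the eigenvalues of $Y$ and $y_j'={\rm tr}(X\Pi_j)$, with $\Pi_j$ the spectral projector of $x_j'$.

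Let $W$ be the group of permutations and sign changes of the pairs $(x_j,y_j)$. We call the hyperplanes $x_j=0$ and $x_j=\pm x_l$ the walls. Let $\cal R$ be the ring of $W$-invariant polynomials in $y$ whose coefficients are rational in $x$, with poles only on the walls. It contains the trace of every polynomial in $X$ and $Y$.

### A. The integrable discrete systems

For each kick in Eq. (3) we give a Lax matrix of the form $M=T_1T_2$. In the three cases below a prime denotes the image under Eq. (6).

**Case 1: $f=bq$.**

Write $b=\lambda+\lambda^{-1}$ and take $T_1=X-\lambda Y$, $T_2=X-\lambda^{-1}Y$. Then $T_1'=\lambda T_1$ and $T_2'=\lambda^{-1}T_2$, so $M'=M$.

**Case 2: $f=aq/(q^2+c)$.**

Put $s=i\sqrt c$ and take

$$
T_{1,2}=(X\pm s)(Y\pm s)-\frac a2=S_\pm(Y\pm s),\qquad S_\pm=X\pm s-\frac a2(Y\pm s)^{-1}. \tag{8}
$$

Since $f(Y)=\frac a2[(Y+s)^{-1}+(Y-s)^{-1}]$, we get $T_{1,2}'=-(Y\pm s)S_\mp$. Therefore

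$$
M=S_+(Y+s)S_-(Y-s),\qquad M'=(Y+s)S_-(Y-s)S_+ ,
$$

and these differ by a cyclic permutation of the factors.

**Case 3: $f=bq+a/q$, with $b=\pm1$.**

Take

$$
T_1=X-bY,\qquad T_2=XY-a. \tag{9}
$$

Then $T_1'=bT_2Y^{-1}$ and $T_2'=-YT_1$, so $M'=-bT_2T_1$.

We thus have, for $r=1,\dots,N$, the invariants

$$
I_r=\tfrac12{\rm tr}\,M^r\quad\text{(Cases 1, 2)},\qquad I_r=\tfrac12{\rm tr}\,M^{2r}\quad\text{(Case 3)}. \tag{10}
$$

Each is a finite sum of functions homogeneous in $(x,y)$. The part of highest degree is $\sum_j(x_j^2+y_j^2-bx_jy_j)^r$ in Case 1. In the other cases it is $\sum_j\varphi_j^{2r}$, where

$$
\varphi_j=x_jy_j\quad\text{(Case 2)},\qquad \varphi_j=x_jy_j(x_j-by_j)\quad\text{(Case 3)}. \tag{11}
$$

These leading parts are real and functionally independent. Hence the real invariants $J_r={\rm Re}\,I_r$ are independent too.

*The $I_r$ are in involution.* As functions of two arbitrary matrices, the $I_r$ are invariant under $(X,Y)\to(-RXR,-RYR)$. Their gradients at our pairs therefore anticommute with $R$, and we may use the bracket of unrestricted matrices. This is proportional to ${\rm tr}(F_X\tilde F_Y-\tilde F_XF_Y)$, where $dF={\rm tr}(F_X\,dX+F_Y\,dY)$.

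In all three cases $T_i=\alpha_iXY+\beta_iX+\gamma_iY+\delta_i$ with scalar coefficients. Put $X_i=\alpha_iX+\gamma_i$ and $Y_i=\alpha_iY+\beta_i$. For $F={\rm tr}\,M^r/r$ we have

$$
F_X=\sum_iY_iU_i,\qquad F_Y=\sum_iU_iX_i,\qquad U_1=T_2M^{r-1},\qquad U_2=M^{r-1}T_1 .
$$

If a tilde denotes the same quantities with exponent $\tilde r$, the bracket is proportional to

$$
\sum_{i,j=1}^2{\rm tr}\big[X_jY_i\,(U_i\tilde U_j-\tilde U_iU_j)\big]. \tag{12}
$$

The products $U_1\tilde U_2=T_2M^{r+\tilde r-2}T_1$ and $U_2\tilde U_1=M^{r+\tilde r-1}$ are symmetric in $r$ and $\tilde r$, so the terms with $i\ne j$ vanish. For $i=j$ we use $X_iY_i=\alpha_iT_i+{\rm const}$. The constant multiplies the trace of a commutator, while

$$
{\rm tr}(T_1U_1\tilde U_1)={\rm tr}(M^{r+\tilde r-1}T_2),\qquad {\rm tr}(T_2U_2\tilde U_2)={\rm tr}(M^{r+\tilde r-1}T_1)
$$

are again symmetric. Thus the sum (12) is zero.

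*The $J_r$ are in involution.* In Case 1 the $I_r$ are already real. Indeed, they are polynomials in $b$, and $M$ is Hermitian for $|b|\le2$.

In the other cases ${\rm Im}\,I_1$ is constant. In Case 2, with $D=\frac12(XY+YX)$, Eqs. (5) and (8) give

$$
2I_1={\rm tr}\Big(D-\frac a2\Big)^2+c\,{\rm tr}(X^2+Y^2)+{\rm const}. \tag{13}
$$

In Case 3, $I_1$ is a real combination of traces of words in $X,Y$ of length at most six, and complex conjugation reverses each word. Up to cyclic order, the only such words that differ from their reversals are $X^2Y^2XY$ and its reversal. Their traces differ by the constant $\pm\frac13{\rm tr}\,\mu^3$.

It follows that $J_1$ commutes with every $J_r$, and hence with $\Lambda=\{J_r,J_{\tilde r}\}$. Also $T_i\circ\sigma=\pm T_i^T$, with the plus sign in Case 2. Therefore $J_r\circ\sigma=J_r$ and $\Lambda\circ\sigma=-\Lambda$.

Suppose that $\Lambda\ne0$, and let $\Lambda_0\in\cal R$ be its homogeneous part of highest degree. As $t\to\infty$, $\sigma(tx,ty)/t$ tends to $(y,x)$ modulo $W$, so

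$$
\Lambda_0(y,x)=-\Lambda_0(x,y). \tag{14}
$$

In particular $\Lambda_0$ is a polynomial in $x$ as well as in $y$. It commutes with $\sum_j\varphi_j^2$, and we claim that it is constant on a generic complex level set of $(\varphi_1,\dots,\varphi_N)$.

In Case 2 the flow of $\sum\varphi_j^2$ multiplies $x_j$ by $e^{2t\varphi_j}$ and $y_j$ by $e^{-2t\varphi_j}$. Its only polynomial invariants are polynomials in the $\varphi_j$. In Case 3 the level set compactifies to a product of smooth plane cubics. On each cubic the Hamiltonian field of $\varphi_j$ is dual to the holomorphic differential, and so is regular and nowhere zero. The flow is then transverse to every divisor at infinity. A function constant along the flow can have no pole on such a divisor, so $\Lambda_0$ is constant on the compact product.

The exchange $x\leftrightarrow y$ preserves each level set, provided that in Case 3 with $b=1$ we combine it with the overall sign change, which belongs to $W$. Equation (14) now gives $\Lambda_0=0$, a contradiction. This proves the integrability of all the maps in Eq. (3).

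The relation of Case 2 to Ref. [4] is seen by taking $a=(2-\Omega^2)c$. Up to a constant,

$$
V(q)=\frac12\Omega^2q^2+\frac{2-\Omega^2}{4c}\,q^4+\dots
$$

For $N=1$ and $c\to\infty$, the invariant $I_1/c$ tends, after a constant is removed, to $p^2+k/q^2+\Omega^2(q^2+qp)$. This is the invariant found there. The quadratic kick gives bounded motion only for $0<\Omega^2<4$. By contrast, for $0<c<\infty$ the level sets of Eq. (13) are compact. All orbits are then bounded for every $\Omega^2$ and $N$, and they are quasi-periodic on regular level sets by the discrete Liouville theorem [17].

The simplest example of Case 3 is

$$
V(q)=\frac12q^2-a\log q,\qquad I_1=\Big(p^2+\frac k{q^2}\Big)\big[(q^2+qp-a)^2+k\big]. \tag{15}
$$

At $k=0$ this is a McMillan map, the autonomous form of the first discrete Painlevé equation. For $k>0$ the variable $C=q(q+p)$ obeys $(C_{n+1}+C_n-a)(C_n+C_{n-1}-a)=C_n^2+k$, a recurrence of the type studied in Ref. [18].

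### B. Absence of other integrable kicks

Let $J$ be a nonconstant invariant polynomial in the momenta. Then $J^*=J\circ\sigma=J\circ\tau$ is also polynomial in the momenta. Both $J+J^*$ and $JJ^*$ are invariant under $\sigma$ and under $\tau$. They cannot both be constant, because $J$ is continuous and the phase space is connected. We therefore have a nonconstant function $I$, polynomial in $y$, with

$$
I\circ\sigma=I\circ\tau=I. \tag{16}
$$

*The invariant is rational.* Fix $x$. The elementary symmetric functions $e_1,\dots,e_N$ of the $x_j'^2$ are, up to sign, coefficients of the characteristic polynomial of $Y$. They are real polynomials in $y$, and their leading parts are the elementary symmetric functions of the $y_j^2$. The ring $\mathbb C[y]$ is free of rank $|W|$ over the ring of these leading parts, and hence also over $\mathbb C[e_1,\dots,e_N]$.

A given $x'$ therefore comes from at most $|W|$ values of $y$. When this number is attained, the sum of a polynomial $F(y)$ over these values is the trace of multiplication by $F$. It is a $W$-invariant polynomial in $x'$ of degree at most $\deg F$.

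The number is attained, by real values, if $x'=tx^0$ with $x^0$ generic and $t$ large. Indeed, the implicit function theorem gives one solution $y/t$ near each $W$-image of $x^0$. So every $x$ has a neighbourhood $O$, with an associated open set $O'$, such that exactly $|W|$ points of phase space lie over each $(x,x')\in O\times O'$. These points are separated by the $\sigma$-invariant function

$$
K=\tfrac12{\rm tr}\,XY=\sum_{j=1}^Nx_jy_j .
$$

The sum of $I^mK^r$ over these points is a polynomial of bounded degree in $x'$ for fixed $x$. Applying $\sigma$ shows the same in $x$ for fixed $x'$. It is thus a polynomial in $(x,x')$, invariant under $W$ in each argument, and so defines an element of $\cal R$.

Lagrange interpolation in $K$, using the sums with $m=0,1$, expresses $I$ as a quotient of elements of $\cal R$. The sums with $r=0$ give a monic equation for $I$ with coefficients in $\cal R$, so this quotient has no poles off the walls. Since $I$ is polynomial in $y$, it equals this element of $\cal R$ on all of $O\times\mathbb R^N$. By connectedness $I\in\cal R$.

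*The kick is rational.* If $I$ did not depend on $y$, then $I(x)=I(x')$ on $O\times O'$ would make it constant. Let $I^{(0)}$ be its homogeneous part of highest degree in $y$, and $I^{(1)}$ the part of degree one less. From $I\circ\tau=I$, the highest degree is even and

$$
\sum_jf(x_j)\frac{\partial I^{(0)}}{\partial y_j}=-2I^{(1)}. \tag{17}
$$

By $W$-invariance $\partial I^{(0)}/\partial y_1\neq0$. Fixing generic values of $y$ and arbitrarily small generic values of $x_2,\dots,x_N$ shows that $f$ is rational. Changing the sign of $(x_1,y_1)$ in Eq. (17) shows that this rational function is odd.

Equation (16) now continues to complex points, with $\sigma$ and $\tau$ acting birationally modulo $W$.

*A fast particle decouples.* Write $(\xi,\eta)$ for $(x_1,y_1)$ and $z$ for the remaining variables, which are absent if $N=1$. Put

$$
A=\xi^2,\qquad B=\eta^2+\frac k{\xi^2},\qquad C=\xi\eta,\qquad\text{so that}\quad AB=C^2+k .
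$$

Let $\eta\to\infty$ while $z$ tends to a generic point, in one of three ways:

1. $\xi$ is fixed and generic;
2. $\xi\to\infty$;
3. $\xi\to0$, and $C$ tends to a finite value other than $0$ and $\pm i\ell$.

We claim that $\sigma$ then acts by

$$
A'=B+O(\epsilon^2),\qquad C'=C+o(1),\qquad z'=\sigma z+o(1),\qquad \epsilon=\frac1{1+|\xi|}, \tag{18}
$$

where $\sigma z$ refers to the system of $N-1$ particles.

To see this, split $Y$ into the diagonal blocks $Y_{(1)}$ and $Y_{(z)}$ and two coupling blocks $E,E'$ of size $O(\epsilon)$. We have $Y_{(1)}^2=B$, and both $\|Y_{(1)}\|$ and $|B|^{1/2}$ are of exact order $|\eta|$. The spectral projectors of $Y_{(1)}$ are therefore bounded. A large eigenvalue $\lambda$ of $Y$ is an eigenvalue of $Y_{(1)}+E(\lambda-Y_{(z)})^{-1}E'$. It differs from $\pm\sqrt B$ by $O(\epsilon^2/\eta)$, which gives the first relation.

Next take a small fixed circle about an eigenvalue of $Y_{(z)}$, which is simple for generic $z$. On it the $z$-block of $(\lambda-Y)^{-1}$ tends to $(\lambda-Y_{(z)})^{-1}$. The other diagonal block is $(\lambda-Y_{(1)})^{-1}+O(\epsilon^2/\eta^2)$, and the first term is holomorphic inside the circle. As $X$ is diagonal and its first block is $O(\xi)$, contour integration gives the third relation. The second follows from the invariance of $K$.

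*The poles of $f$.* Let $d\ge1$ be the degree of $I$ in $\eta$, and let $h(\xi,z)$ be the coefficient of $\eta^d$. For large $\xi$ there is a convergent Laurent expansion

$$
I=\sum_{i\le d'}\sum_{j=0}^dI_{ij}(z)\,\xi^i\eta^j, \tag{19}
$$

where $d'$ is the largest power of $\xi$ that occurs. In limit 1 we may take $\xi'\sim\eta$ and $\eta'\to\xi$. Then $I\circ\sigma=I$ gives

$$
d'=d,\qquad h(\xi,z)=\sum_{j=0}^dI_{dj}(\sigma z)\,\xi^j. \tag{20}
$$

Fix a generic $z$ and put

$$
F(\xi,\eta)=I(\xi,\eta,z)\,I(\xi,\eta,\tau z).
$$

This has degree $2d$ in $\eta$, and its coefficients are $O(\xi^{2d})$ at infinity. Its leading coefficient $L(\xi)=h(\xi,z)h(\xi,\tau z)$ is a polynomial. Its roots are permuted by $\eta\to f(\xi)-\eta$.

Let $r(\xi_0)\geq0$ be the order of the pole of $f$ at $\xi_0$. If it is positive, at least $d$ of the roots, regarded as Puiseux series at $\xi_0$, have a pole of at least that order. By Gauss's lemma, the largest pole order among the coefficients of a monic polynomial is the sum of the pole orders of its roots. Applying this to $F/L$, we obtain

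$$
{\rm ord}_{\xi_0}L\ge d\,r(\xi_0)\quad(\xi_0\ne0,\infty),\qquad \deg L+d\,r(\infty)\le2d. \tag{21}
$$

The point $\xi_0=0$ lies on a wall and needs limit 3. There $\eta'\to0$, and Eqs. (18)–(20) give

$$
F_0(\xi,C)\equiv\xi^{2d}F(\xi,C/\xi)\ \longrightarrow\ L(0)\,(C^2+k)^d .
$$

So $F_0$ is a polynomial in $C$ with coefficients regular at $\xi=0$ and with leading coefficient $L$. Its roots are permuted by $C\to\xi f(\xi)-C$.

If $L(0)\ne0$, half of the roots tend to $i\ell$ and half to $-i\ell$. Summing the roots then shows that $\xi f(\xi)\to0$, so $f$ has no pole at the origin. A pole there thus requires $L(0)=0$, in which case $F_0/\xi$ is still regular. Gauss's lemma gives

$$
{\rm ord}_0L\ge1+d\,[r(0)-1]\qquad\text{if } r(0)>0. \tag{22}
$$

Since $f$ is odd, its finite nonzero poles come in pairs, and each of $r(0)$ and $r(\infty)$ is odd or zero. Equations (21) and (22) leave two possibilities.

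(a) There are two simple poles $\pm s\neq0$ and no others, not even at infinity. Then $f=aq/(q^2-s^2)$. As $f$ is real and finite for $q>0$, we have $c=-s^2>0$.

(b) The only possible poles are simple ones at $0$ and $\infty$. Then $f=bq+a/q$.

It remains to show that $b=\pm1$ in (b) when $ab\ne0$. We do this by following an orbit from the singularity through infinity, as in the singularity confinement test [19].

*The linear part is periodic.* Since $L(0)=0$ for generic $z$, we have $h(0,z)\equiv0$. Let $Q(\xi,\eta,z)$ be the part of Eq. (19) of highest total degree $d_*$ in $(\xi,\eta)$. The term $\eta^dh$ shows that $d_*>d$, so $Q$ is a polynomial divisible by $\xi$. Scaling $(\xi,\eta)$ to infinity in Eq. (16), and using limit 2, we find

$$
Q(\xi,\eta,z)=Q(\eta,\xi,\sigma z)=Q(\xi,b\xi-\eta,\tau z).
$$

Consider the finitely many lines through the origin on which $Q$ vanishes for all $z$. They are permuted, with their multiplicities, by both linear involutions. They include $\xi=0$, hence $\eta=0$, and hence the lines through $(u_j,u_{j-1})$, where

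$$
u_0=0,\qquad u_1=1,\qquad u_{j+1}=bu_j-u_{j-1}.
$$

There is therefore a least $n>0$ with $u_n=0$, and $n\ge3$ because $b\ne0$. We get $n$ distinct lines of equal multiplicity, which is at most $d_*/3$. Taking the line $\eta=0$, we see that $Q$ contains a monomial $\xi^i\eta^j$ with $i>j$.

By $W$-invariance $i-j$ is even in Eq. (19). Consequently, for $A\to\infty$ with $C$ bounded,

$$
I=A^m\,[P(C,z)+o(1)],\qquad m\ge1, \tag{23}
$$

where $P$ is a nonzero polynomial in $C$. For a fixed complex number $C$, let $\nu(C)$ be the order of vanishing of $P(\,\cdot\,,z)$ there, for generic $z$. The function $\nu$ has finite support.

*The period is three.* The involution $\tau$ fixes $A$ and sends $C$ to $bA+a-C$. In limit 3, Eqs. (18) and (23) give

$$
I\sim A^{-m}(C^2+k)^mP(C,\sigma z).
$$

If $\chi$ is the indicator function of $\{\pm i\ell\}$, invariance under $\tau$ implies

$$
\nu(C)+m\chi(C)=\nu(a-C)+m\chi(a-C). \tag{24}
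$$

For a second relation, start with $A_1\to\infty$ and $C_1$ fixed. Apply $\tau,\sigma,\tau,\dots,\tau$, using $\tau$ a total of $n-1$ times. We claim that just before the $j$-th $\tau$,

$$
A_j\sim u_j^2A_1,\qquad C_j=\frac{u_{j-1}}{u_j}A_j+\gamma_j+o(1),\qquad\gamma_j=C_1-(j-1)a. \tag{25}
$$

This holds for $j=1$. With $\rho=u_{j+1}/u_j$, the map $\tau$ changes $C_j$ to $\rho A_j+a-\gamma_j+o(1)$. If $j\le n-2$, then $\rho\ne0$ and limit 2 applies. It gives

$$
A_{j+1}=\rho^2A_j+2\rho(a-\gamma_j)+o(1),\qquad C_{j+1}-\frac{A_{j+1}}\rho=\gamma_j-a+o(1),
$$

which proves Eq. (25) by induction.

At $j=n-1$ we have $\rho=0$, so the last $\tau$ returns us to the regime of Eq. (23), with $C\to(n-1)a-C_1$. Meanwhile $z$ tends to a birational image of its initial value. Hence

$$
\nu(C)=\nu\big((n-1)a-C\big). \tag{26}
$$

Combining Eqs. (24) and (26), we get

$$
\nu\big(C+(n-2)a\big)-\nu(C)=m\,[\chi(C)-\chi(a-C)].
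$$

Sum this over $C\in i\ell+(n-2)a\,\mathbb Z$. The left side telescopes to zero, and the terms $\chi(C)$ add up to one. So $a-C=\pm i\ell$ for some $C$ in the progression. Since $a$ is real and $\ell>0$, this requires $a\in(n-2)a\,\mathbb Z$, that is, $n=3$. Finally, $u_3=b^2-1=0$ gives $b=\pm1$. The classical result is proved.

## III. Quantum dynamics of the kicked Calogero–Moser system

We now take Case 2 with $c>0$. Set $\hbar=1$, $k=\kappa_0(\kappa_0-1)$ and $g^2=\kappa(\kappa-1)$. Everything below holds for all $\kappa_0,\kappa\ge0$. As usual we write the wave function as $w^{1/2}\psi$, where

$$
w=\prod_j|x_j|^{2\kappa_0}\prod_{j<l}|x_j^2-x_l^2|^{2\kappa}
$$

and $\psi$ is a $W$-invariant element of $L^2(\mathbb R^N,w\,dx)$. Operator identities are understood on invariant Schwartz functions $\psi$.

The momenta are replaced by the Dunkl operators

$$
\hat y_j=-i\Big[\partial_j+\kappa_0\frac{1-s_j}{x_j}+\kappa\sum_{l\ne j}\Big(\frac{1-s^-_{jl}}{x_j-x_l}+\frac{1-s^+_{jl}}{x_j+x_l}\Big)\Big], \tag{27}
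$$

where $s_j$ and $s_{jl}^\pm$ are the reflections in the walls $x_j=0$ and $x_j\pm x_l=0$. We use the following standard facts [20,21].

- The $\hat y_j$ are symmetric and commute, each $[x_j,\hat y_l]$ is a linear combination of elements of $W$, and $\hat H_0=\frac12\sum_j\hat y_j^2$.
- The Dunkl transform $\cal F$ is unitary, commutes with $W$ and maps the Schwartz space onto itself. It satisfies ${\cal F}^{-1}x_j{\cal F}=\hat y_j$ and ${\cal F}^{-1}\hat y_j{\cal F}=-x_j$.
- Up to a constant phase, $e^{-i\hat H_0}=\Gamma{\cal F}\Gamma$ with $\Gamma=e^{i|x|^2/2}$. This is the heat kernel formula continued to imaginary time.
- On invariant functions, $\hat{\cal N}=\sum_j(x_j^2+\hat y_j^2)$ has a complete set of Schwartz eigenfunctions. Its eigenvalues are $4n+N\kappa_*$, $n=0,1,\dots$, each of finite multiplicity, where $\kappa_*=1+2\kappa_0+2\kappa(N-1)$.

After conjugation by $\Gamma$, the Floquet operator $e^{-i\sum V(x_j)}e^{-i\hat H_0}$ becomes, up to a phase,

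$$
\hat U=G{\cal F},\qquad G=\prod_j(x_j^2+c)^{ia/2}. \tag{28}
$$

### A. The quantum invariants

Let $\cal A$ be the algebra of $W$-invariant polynomials in the $x_j$ and $\hat y_j$, acting on invariant functions. This is the spherical Cherednik algebra [22]. By the commutation relations, each of its elements has the form $:\!p(x,\hat y)\!:$, where $p$ is an invariant polynomial and all the $x_j$ stand on the left.

Such an element is a differential operator with poles only on the walls. Its principal symbol is the part of $p$ of highest degree in $y$. Since Eq. (27) is homogeneous, the part of its full symbol of highest total degree in $(x,y)$ is also that of $p$. We call this the leading form. Commutators give Poisson brackets both for principal symbols and for leading forms.

Let $\hat P^t$ denote the transpose with respect to $\int\phi\psi\,w\,dx$. It reverses products, fixes $x_j$ and changes the sign of $\hat y_j$. The quantum versions of Eq. (7) are

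$$
\sigma(\hat P)={\cal F}^{-1}\hat P^t{\cal F},\qquad\tau(\hat P)=G\hat P^tG^{-1}. \tag{29}
$$

Both are involutions that reverse products. The first acts on $\cal A$, by $p(x,y)\to p(y,x)$. The second acts on all invariant differential operators with rational coefficients, and replaces $\hat y_j$ by $f(x_j)-\hat y_j$. If both fix $\hat P\in\cal A$, then

$$
\hat U^{-1}\hat P\hat U={\cal F}^{-1}G^{-1}\hat PG{\cal F}={\cal F}^{-1}\hat P^t{\cal F}=\hat P. \tag{30}
$$

Guided by Eq. (13), we put $\hat D_j=\frac12(x_j\hat y_j+\hat y_jx_j)$ and

$$
\hat I=\sum_j\Big(\hat D_j-\frac a2\Big)^2+c\,\hat{\cal N}. \tag{31}
$$

This is visibly fixed by $\sigma$. On an invariant function, $x_j\hat y_j\psi=\hat D_j\psi+\frac i2\kappa_*\psi$, so $\|\hat D_j\psi\|^2=\|x_j\hat y_j\psi\|^2-\frac14\kappa_*^2\|\psi\|^2$. With $f_j=f(x_j)$ it follows that

$$
\hat I=\sum_j\Big[\Big(\hat y_j-\frac{f_j}2\Big)(x_j^2+c)\Big(\hat y_j-\frac{f_j}2\Big)+cx_j^2-\frac{a^2x_j^2}{4(x_j^2+c)}\Big]+{\rm const}, \tag{32}
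$$

which is fixed by $\tau$. Thus $\hat I$ commutes with $\hat U$. For $N=1$ this is an analogue of Slepian's commutation between the finite Hankel transform and a spheroidal operator [23]. As a differential operator,

$$
\hat I=\sum_j\big[-w^{-1}\partial_j\,w\,(x_j^2+c)\,\partial_j+iax_j\partial_j+cx_j^2\big]+{\rm const}. \tag{33}
$$

Let $\cal Z$ be the algebra of all $W$-invariant differential operators with rational coefficients that commute with $\hat I$. We show in four steps that *$\cal Z$ is commutative and every $\hat P\in\cal Z$ commutes with $\hat U$.*

*There are no poles on $x_j^2+c=0$.* Work near a generic point of $x_1=x_0$, where $x_0=\pm i\sqrt c$. Let $m$ be the largest order of the pole of $\hat P\phi$, as $\phi$ ranges over holomorphic germs. By Eq. (33), $\hat I$ takes a leading term $(x_1-x_0)^{-m}$ to

$$
-x_0\,m(2m+ia)\,(x_1-x_0)^{-m-1}.
$$

If $m\ge1$ this is nonzero, contradicting $\hat I\hat P\phi=\hat P\hat I\phi$. So $\hat P$ preserves holomorphic germs, and its coefficients are regular there.

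*The operator belongs to $\cal A$.* Suppose it does not, and choose $\hat Q\in\hat P+\cal A$ of least order. Its principal symbol $S$ is not a polynomial, or else we could lower the order by subtracting $:\!S\!:$. So $S$ has a pole along an irreducible hypersurface $\delta(x)=0$. By the first step, $\delta$ divides none of the $x_j^2+c$.

The principal symbol of $\hat I$ is $S_0=\sum_j(x_j^2+c)y_j^2$. The bracket $\{S_0,\delta\}$ is proportional to $\sum_j(x_j^2+c)y_j\partial_j\delta$, which is not divisible by $\delta$. Hence $\{S_0,S\}$ has a pole of still higher order. But $[\hat I,\hat Q]$ lies in $\cal A$, so $\{S_0,S\}$ is a polynomial. This is a contradiction.

*It is fixed by $\sigma$.* The operator $\hat P-\sigma(\hat P)$ lies in $\cal Z$. If it were nonzero, its leading form would be odd under $x\leftrightarrow y$ and would Poisson commute with $\sum_jx_j^2y_j^2$. We saw after Eq. (14) that no such polynomial exists. So $\sigma$ is the identity on $\cal Z$. Since it reverses products, $\cal Z$ is commutative.

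*It is fixed by $\tau$.* We use a periodicity and parity argument of the kind found in Ref. [24]. Put $x_j=\sqrt c\,\sinh\theta_j$, with conjugate momenta $\pi_j$, so that $S_0=\sum_j\pi_j^2$. The principal symbol of an element of $\cal Z$ is constant along the complex lines $\theta+t\pi$, and has period $2\pi i$ in each $\theta_j$. For real, rationally independent $\pi_j$ and imaginary $t$, such a line is dense in the period torus. The symbol is therefore independent of $\theta$.

The substitution $\theta_j\to i\pi-\theta_j$, $\pi_j\to-\pi_j$ leaves $x$ and $y$ unchanged, so the symbol is even in the momenta. Every nonzero element of $\cal Z$ thus has even order, and $\tau$ preserves its principal symbol. As $\hat P-\tau(\hat P)\in\cal Z$ changes sign under $\tau$, it must vanish. Equation (30) now applies to all of $\cal Z$.

It remains to show that $\cal Z$ is large enough. Write $w\,dx=\varrho\,d\theta$. Equation (32) and the standard ground state identity of the $BC_N$ Sutherland model [16] show that $\varrho^{1/2}G^{-1/2}\hat I\,G^{1/2}\varrho^{-1/2}$ is, up to a constant,

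$$
\sum_j\Big[-\frac{\partial^2}{\partial\theta_j^2}+\frac k{\sinh^2\theta_j}+\frac{1+a^2}{4\cosh^2\theta_j}+c^2\sinh^2\theta_j\Big]+\sum_{j<l}\sum_\pm\frac{2g^2}{\sinh^2(\theta_j\pm\theta_l)}. \tag{34}
$$

This is a hyperbolic Inozemtsev Hamiltonian [25]. For it we quote the following theorem of Ochiai, Oshima and Sekiguchi (see the case Trig-$B_n$ in Ref. [26]):

> For arbitrary values of the couplings, the operator (34) commutes with $N$ differential operators that are $W$-invariant and have coefficients rational in the $e^{2\theta_j}$. Their principal symbols are the elementary symmetric functions of the $\pi_j^2$.

Being invariant under each $\theta_j\to-\theta_j$, these operators have rational coefficients in the variables $x_j^2$. The logarithmic derivatives of $\varrho$ and $G$ with respect to $x$ are rational, so undoing the conjugation gives $N$ elements of $\cal Z$. Their symmetric parts also lie in $\cal Z$ and have the same, algebraically independent, principal symbols. These are the required invariants of $\hat U$.

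### B. The Floquet spectrum and the energy

Decompose a state as $\psi=\sum_n\psi_n$ along the eigenspaces of $\hat{\cal N}$, and put

$$
\|\psi\|_\alpha^2=\sum_n(1+n)^{2\alpha}\|\psi_n\|^2 .
$$

The operators $x_j\pm i\hat y_j$ shift the eigenvalue of $\hat{\cal N}$ by two and are bounded by a multiple of $\hat{\cal N}^{1/2}$. Hence $I_{mn}=\langle\psi_m,\hat I\psi_n\rangle$ vanishes for $|m-n|>2$, and

$$
|I_{mn}|\le{\rm const}\,(1+n)^2\|\psi_m\|\,\|\psi_n\| .
$$

In particular $\hat I\psi$ can be defined componentwise for any $\psi$.

Let $\zeta$ be a smooth real function of compact support, with $0\le\zeta\le1$ and $\zeta=1$ near zero. Let $\chi$ multiply $\psi_n$ by $\chi_n=(1+n)^\alpha\zeta(n/n_0)$, where $n_0\geq1$. Then

$$
\langle\chi\psi,\hat I\chi\psi\rangle={\rm Re}\,\langle\chi^2\psi,\hat I\psi\rangle-\frac12\sum_{m,n}(\chi_m-\chi_n)^2I_{mn}.
$$

For $|m-n|\le2$ we have $|\chi_m-\chi_n|\le{\rm const}\,(1+n)^{\alpha-1}$, uniformly in $n_0$. Also $\hat I\ge c\,\hat{\cal N}$ by Eq. (31). Letting $n_0\to\infty$, we obtain for every $\alpha\ge0$

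$$
c\,\|\psi\|^2_{\alpha+1/2}\le\|\psi\|_\alpha\|\hat I\psi\|_\alpha+C_\alpha\|\psi\|_\alpha^2, \tag{35}
$$

whenever the right side is finite.

By iteration, any square integrable solution of $\hat I\psi=E\psi$ has all these norms finite. Positivity then excludes $E=-1$. So $\hat I$ is essentially self-adjoint on finite sums of the $\psi_n$, and hence on the Schwartz space. Equation (35) with $\alpha=0$ shows that its resolvent is compact.

The operator $\hat U$ maps the Schwartz space onto itself, so it commutes with the closure of $\hat I$. Iterating Eq. (35) and using unitarity gives, for all integers $n$ and $m\ge0$,

$$
\|\hat U^n\psi\|_{m/2}\le C'_m\sum_{j=0}^m\|\hat I^{\,j}\hat U^n\psi\|=C'_m\sum_{j=0}^m\|\hat I^{\,j}\psi\|. \tag{36}
$$

Every element of $\cal A$ is controlled by one of these norms. This includes all powers of the energy, which in the frame of Eq. (28) is $\frac12\sum_j(\hat y_j-x_j)^2$. Their expectation values are therefore bounded for all time.

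Finally, Eq. (36) extends the commutation relations by continuity to states with all norms finite, and in particular to the eigenspaces of $\hat I$. Each eigenspace is finite-dimensional, and on it the unitary $\hat U$ and the $N$ symmetric invariants can be diagonalized together. The Floquet spectrum is thus pure point, and the quantum result is proved.

## IV. Summary

We have determined all external kicks for which $N$ interacting singular oscillators keep an invariant polynomial in the momenta. One such invariant forces Liouville integrability. The list does not depend on $N$ or on the positive couplings, and it contains two nonlinear families besides the quadratic kick of Ref. [4]. This answers the question raised there about nonlinearity beyond the harmonic oscillator, for any number of degrees of freedom.

For the nonlinear kicks that are regular at the origin, integrability survives quantization. The commuting operators of the Inozemtsev model were known, and we have shown that all of them are conserved by the kicked Calogero–Moser evolution. The parametric instability of the quadratic kick is absent for these kicks, both classically and quantum mechanically.

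Our classification does not cover invariants that are not polynomial in the momenta, and we have not computed the quasi-energies. The kicks containing $\log q$ do not preserve the Schwartz space, so their quantum theory needs a separate study of the boundary condition at the origin.
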